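\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\newlist{hypothenum}{enumerate}{1}
\setlist[hypothenum,1]{label=\textnormal{(\roman*)}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setsuch}[2]{\left\{ #1 \; \middle| \; #2 \right\}}
\newcommand{\flags}{\mathcal{F}}
\newcommand{\pairs}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Proper affine actions: a short proof of Smilga's criterion}
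\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected semisimple Lie group of linear transformations of a real vector space~$V$. Smilga proved that if the longest element of the restricted Weyl group moves some vector fixed by the centralizer of a Cartan subspace, then $G \ltimes V$ contains a nonabelian free group that acts properly discontinuously on~$V$ and has Zariski-dense linear part. We prove this by ping-pong on the flag variety and one telescoping sum. The representation need not be irreducible or non-swinging.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A group $\Gamma$ of affine transformations of~$\mathbb{R}^n$ acts \emph{properly discontinuously} if each compact set~$Q$ meets~$gQ$ for only finitely many $g \in \Gamma$. Milnor~\cite{Mil77} asked whether such a group must be virtually solvable. Margulis~\cite{Mar83} showed that it need not be, by constructing free groups with linear part Zariski-dense in~$\SO(2,1)$. His construction was extended by Abels, Margulis and Soifer~\cite{AMS02} to the standard representation of $\SO(2n+2,2n+1)$, and by Smilga~\cite{Smi16} to the adjoint representation of any noncompact semisimple group. The survey~\cite{DDGS} describes this history.

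In~\cite{Smi18}, Smilga found an algebraic condition on a representation that accounts for all of these examples. He proved that it is sufficient under an extra ``non-swinging'' hypothesis, which he later removed in~\cite{Smi22}. These are the only proofs of the criterion that we know of. Both show that the Margulis invariant of a product is close to the sum of the invariants of its factors. This requires a long quantitative study of the eigenvalues, invariant subspaces and contraction of products of affine maps. Here we give a proof that needs none of these estimates.

\subsection{Basic notations}

Let $\rho$ be a representation of a semisimple real Lie group~$G$ on a finite-dimensional real vector space~$V$. We keep the standing convention of \cite[Section~1.3]{Smi18}: the group~$G$ is connected, acts faithfully, and is identified with $\rho(G) \subset \GL(V)$. We use the following notations:
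\begin{itemize}
\item $\mathfrak{g} = \mathfrak{k} \oplus \mathfrak{q}$ is a Cartan decomposition of the Lie algebra of~$G$, and $K$~is the maximal compact subgroup with Lie algebra~$\mathfrak{k}$;
\item $\mathfrak{a} \subset \mathfrak{q}$ is a Cartan subspace, $A := \exp \mathfrak{a}$, $L := Z_G(A)$ and $M := L \cap K$;
\item $\Sigma^+$ is a system of positive restricted roots, $\mathfrak{n}^\pm$ is the sum of the root spaces of~$\pm\Sigma^+$, $N^\pm := \exp \mathfrak{n}^\pm$ and $P^\pm := L N^\pm$;
\item $w_0 \in N_G(A)/L$ is the element sending $\Sigma^+$ to~$-\Sigma^+$, and $\tilde{w}_0$ is a representative of it.
\end{itemize}

We choose an origin, so that $G \ltimes V$ acts on~$V$ itself by affine maps. We write $\tau_u$ for the translation by $u \in V$ and $\ell(g)$ for the linear part of $g \in G \ltimes V$. We fix a $K$-invariant inner product on~$V$; the resulting norms on $V$ and~$V^*$ are written~$\|\cdot\|$. A subgroup of~$G$ is \emph{Zariski-dense} if every polynomial on~$\End(V)$ that vanishes on it vanishes on~$G$.

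\subsection{Statement of main result}

\begin{mainthm}[Smilga]
Suppose that some vector $v \in V$ satisfies:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $l v = v$ for every $l \in L$;
\item $\tilde{w}_0 v \neq v$.
\end{enumerate}
Then for every $k \geq 2$, the group $G \ltimes V$ contains a free subgroup of rank~$k$ that acts properly discontinuously on~$V$ and whose linear part is Zariski-dense in~$G$.
\end{mainthm}

Given (a), condition (b) is independent of the representative~$\tilde{w}_0$.

\begin{remark}
The Main Theorem of~\cite{Smi18} also assumes that $\rho$ is irreducible and \emph{non-swinging}, meaning that some vector of~$\mathfrak{a}$ fixed by~$-w_0$ is annihilated by no nonzero restricted weight. We use neither assumption, so we obtain the theorem of~\cite{Smi22} as well. The proof also shows that the generators of a free, properly discontinuous group can be chosen arbitrarily in certain open subsets of $G \ltimes V$ (Corollary~\ref{proper}).
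\end{remark}

\subsection{Strategy of the proof}

The vector~$v$ lets us attach a linear form $\nu_{x,y}$ on~$V$ to every transverse pair of flags $(x,y)$, equivariantly and with $\nu_{y,x} = -\nu_{x,y}$. Call $\nu_{x,y}(p)$ the \emph{height} of the triple $(x,y,p)$. Elements of~$G$ preserve heights, while $\tau_u$ adds $\nu_{x,y}(u)$. Two choices ensure that every letter of a reduced word raises the height by at least~$1$.
\begin{itemize}
\item We write each generator as $a \tau_u b$, with the translation \emph{between} two contracting elements of~$G$. When the translation is applied, $b$~confines the first flag to a small set and $a^{-1}$~does the same for the second. So $\nu_{x,y}(u) > 1$ by continuity alone. For the inverse generator, both $u$ and~$\nu$ change sign.
\item We prescribe the first flag at the \emph{beginning} of the word and the second at its \emph{end}. Ping-pong then keeps the initial and final pairs in a fixed compact set of transverse pairs. Hence the initial and final heights are bounded in terms of $\|p\|$ and~$\|g(p)\|$, which gives properness. We need neither fixed flags of the word nor cyclic reduction.
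\end{itemize}

Several ingredients come from earlier work. The form~$\nu$ is a dual version of the neutral section of Labourie~\cite{Lab01} and Goldman--Labourie--Margulis~\cite{GLM09}, which Ghosh~\cite{Gho} generalized to non-swinging representations of split groups. The gain in height is a discrete analogue of the diffused Margulis invariant of \cite{Lab01, GLM09}. The antisymmetry of~$\nu$ corresponds to Smilga's formula for the Margulis invariant of an inverse \cite[Proposition~8.1]{Smi18}. The ping-pong is that of Tits~\cite{Tit72} and Benoist~\cite{Ben97}.

The closest constructions are the strip deformations of Danciger--Gu\'eritaud--Kassel~\cite{DGK16}, \v{Z}ager Korenjak~\cite{Zag} and Burelle--\v{Z}ager Korenjak~\cite{BZ}, where the Margulis invariant is already an exact sum of positive terms. Those papers treat the standard representation of $\SO(2n,2n-1)$, and get the signs from hyperbolic geometry or total positivity. In higher dimension they conclude with the properness criteria of \cite{GLM09, GT} or with crooked fundamental domains. Such a criterion for non-swinging representations of split groups is proved in~\cite{Gho}, which also reports a similar result of Kassel and Smilga. Our contribution is the combination of the two choices above, which applies to every representation satisfying (a) and~(b) and makes a properness criterion unnecessary.

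\subsection{Plan of the paper}

Section~\ref{sec:prelim} recalls some facts about flags and constructs~$\nu$. Section~\ref{sec:choice} defines the open sets containing the generators. Section~\ref{sec:words} is the heart of the proof: it shows that such generators give a free, properly discontinuous group. Section~\ref{sec:construction} deals with Zariski-density.

\section{Algebraic preliminaries}
\label{sec:prelim}

In this section we set up the flag variety and the forms~$\nu_{x,y}$. We take the following structure theory for granted; see \cite[Chapters~VI and~VII]{Kna96}.
\begin{itemize}
\item We have $L = MA$, and $\mathfrak{a}$ acts diagonalizably on~$V$.
\item The representative $\tilde{w}_0$ can be chosen in~$K$, and we do so. It satisfies $\tilde{w}_0^2 \in L$ and $\tilde{w}_0 P^+ \tilde{w}_0^{-1} = P^-$.
\item The subgroups $P^\pm$ are closed, $P^+ \cap P^- = L$ and $N^\mp \cap P^\pm = \{1\}$. The maps $\exp: \mathfrak{n}^\pm \to N^\pm$ are diffeomorphisms.
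\item The set $N^- P^+$ is open and dense in~$G$ (Bruhat decomposition).
\end{itemize}
We also use that a manifold on which a connected Lie group acts transitively is homeomorphic, via the orbit map, to the quotient of the group by a point stabilizer.

\subsection{Transverse flags}

Let $\flags := G/P^+$; its points are called \emph{flags}. Let $x^+$ be the trivial coset and $x^- := \tilde{w}_0 x^+$. The stabilizer of~$x^\pm$ is~$P^\pm$, and $\tilde{w}_0$ exchanges $x^+$ and~$x^-$.

\begin{definition}
Two flags $x, y$ are \emph{transverse} if $(x,y)$ lies in the orbit
\[\pairs := G \cdot (x^+, x^-) \subset \flags \times \flags.\]
This relation is symmetric, since $(x^-, x^+) = \tilde{w}_0 (x^+, x^-)$.
\end{definition}

\begin{lemma}~
\label{flag_lemma}
\begin{hypothenum}
\item The set $\pairs$ is open and dense in $\flags \times \flags$, and the orbit map $G/L \to \pairs$ is a homeomorphism.
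\item For every $(x,y) \in \pairs$, there is a one-parameter subgroup $(c_t)$ of~$G$ such that, as $t \to +\infty$, we have $c_t z \to x$ uniformly on compact sets of flags~$z$ transverse to~$y$, and $c_t^{-1} z \to y$ uniformly on compact sets of flags~$z$ transverse to~$x$.
\end{hypothenum}
\end{lemma}

\begin{proof}
(i) The flags transverse to~$x^-$ form the set $P^- x^+ = N^- x^+$. Hence $(h x^+, h' x^-)$ lies in~$\pairs$ if and only if $h'^{-1} h \in N^- P^+$. This condition is open and dense in $G \times G$, so $\pairs$ is open and dense. In particular it is a manifold, on which $G$ acts transitively with stabilizer $P^+ \cap P^- = L$.

(ii) After conjugating, we may assume that $(x,y) = (x^+, x^-)$. Take $c_t := \exp(tX)$, where $X \in \mathfrak{a}$ satisfies $\alpha(X) > 0$ for all $\alpha \in \Sigma^+$. The map $Y \mapsto \exp(Y) x^+$ is a homeomorphism from~$\mathfrak{n}^-$ onto the open set of flags transverse to~$x^-$. In this chart $c_t$ acts as $e^{t \ad X}$, which tends to~$0$ on~$\mathfrak{n}^-$. The second limit follows in the same way, using the chart $Y \mapsto \exp(Y) x^-$ on~$\mathfrak{n}^+$.
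\end{proof}

\subsection{Neutral forms}

From now on we assume the hypotheses of the Main Theorem. They enter only through the following statement.

\begin{proposition}
\label{neutral_form}
There is a continuous map $\pairs \to V^* \setminus \{0\}$, $(x,y) \mapsto \nu_{x,y}$, such that for all $(x,y) \in \pairs$, $\gamma \in G$ and $p \in V$:
\begin{align}
\nu_{\gamma x, \gamma y}(\gamma p) &= \nu_{x,y}(p), \label{eq:equivariance} \\
\nu_{y,x}(p) &= -\nu_{x,y}(p). \label{eq:antisymmetry}
\end{align}
\end{proposition}

\begin{proof}
The vector $v_0 := v - \tilde{w}_0 v$ is nonzero. It is fixed by~$L$, because $\tilde{w}_0$ normalizes~$L$, and $\tilde{w}_0 v_0 = -v_0$, because $\tilde{w}_0^2 \in L$. Let $\pi_0$ be the projection of~$V$ onto the zero weight space of~$\mathfrak{a}$, parallel to the other weight spaces, and set
\[\varphi(p) := \langle v_0, \pi_0(p) \rangle.\]
Then $\varphi(v_0) = \|v_0\|^2 \neq 0$. We have $\pi_0 \circ a = \pi_0$ for $a \in A$, while $M$ and~$\tilde{w}_0$ act orthogonally and commute with~$\pi_0$. Hence $\varphi$ is invariant by $L = MA$, and $\varphi \circ \tilde{w}_0^{-1} = -\varphi$.

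By Lemma~\ref{flag_lemma}~(i), the formula
\[\nu_{h x^+, h x^-} := \varphi \circ h^{-1} \qquad (h \in G)\]
therefore defines a continuous map on~$\pairs$, which satisfies~\eqref{eq:equivariance}. Replacing $h$ by~$h \tilde{w}_0$ exchanges the two flags and changes the sign of the form, which gives~\eqref{eq:antisymmetry}.
\end{proof}

\section{Choice of the generators}
\label{sec:choice}

In this section we define the open subsets of $G \ltimes V$ from which the generators will be taken. Fix $k \geq 2$, and let $I := \{\pm 1, \ldots, \pm k\}$.

Choose pairwise transverse flags $(z_i)_{i \in I}$. This is possible by Lemma~\ref{flag_lemma}~(i), since we are imposing finitely many open dense conditions on a point of~$\flags^I$. For each $i \in I$, choose $v_i \in V$ with $\nu_{z_i, z_{-i}}(v_i) = 2$. Since $\pairs$ is open and $\nu$ is continuous, the flags~$z_i$ have compact neighborhoods~$B_i$ such that
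\begin{align}
B_i \times B_j &\subset \pairs && \text{whenever } i \neq j, \label{eq:transverse_balls} \\
\nu_{x,y}(v_i) &> 1 && \text{whenever } (x,y) \in B_i \times B_{-i}. \label{eq:positive_balls}
\end{align}
We write $B_i^\circ$ for the interior of~$B_i$, and we set
\begin{equation}
\label{eq:C}
C := \max \setsuch{\|\nu_{x,y}\|}{i \in I,\; (x,y) \in B_i \times B_{-i}}.
\end{equation}

\begin{definition}
For every $i \in I$, we define
\begin{align*}
S_i &:= \setsuch{\gamma \in G}{\gamma B_j \subset B_i^\circ \text{ for all } j \neq -i, \text{ and } \gamma^{-1} B_j \subset B_{-i}^\circ \text{ for all } j \neq i}, \\
T_i &:= \setsuch{u \in V}{\nu_{x,y}(u) > 1 \text{ for all } (x,y) \in B_i \times B_{-i}}, \\
U_i &:= \setsuch{a \tau_u b}{a, b \in S_i,\; u \in T_i} \subset G \ltimes V.
\end{align*}
\end{definition}

\begin{lemma}
\label{open_sets}
Every $U_i$ is open and nonempty, and $U_{-i} = U_i^{-1}$.
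\end{lemma}

\begin{proof}
The sets $S_i$ and~$T_i$ are open, because the $B_j$ are compact. For fixed~$a$, the map $(u,b) \mapsto a \tau_u b$ is a homeomorphism from $V \times G$ onto $G \ltimes V$. So $U_i$ is open.

By~\eqref{eq:positive_balls}, $T_i$ contains~$v_i$. By~\eqref{eq:transverse_balls} and Lemma~\ref{flag_lemma}~(ii) applied to $(z_i, z_{-i})$, the set~$S_i$ contains~$c_t$ for large~$t$. So $U_i$ is nonempty.

Finally, $S_{-i} = S_i^{-1}$ by definition, and $T_{-i} = -T_i$ by~\eqref{eq:antisymmetry}. Since $(a \tau_u b)^{-1} = b^{-1} \tau_{-u} a^{-1}$, the last claim follows.
\end{proof}

\section{Heights along words}
\label{sec:words}

We now show that a long reduced word cannot send a point near the origin to another point near the origin.

\begin{proposition}
\label{key}
Let $n \geq 1$, and let $i_1, \ldots, i_n \in I$ satisfy $i_{m+1} \neq -i_m$ for $1 \leq m < n$. Let $g = f_n \cdots f_1$, with $f_m \in U_{i_m}$ for every~$m$. Then
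\[\forall p \in V, \qquad \|p\| + \|g(p)\| \geq \frac{n}{C}.\]
\end{proposition}

\begin{proof}
Write $f_m = a_m \tau_{u_m} b_m$, with $a_m, b_m \in S_{i_m}$ and $u_m \in T_{i_m}$. Define flags $x_m, y_m$ and points~$p_m$, for $0 \leq m \leq n$, by the relations
\[x_m = a_m b_m x_{m-1}, \qquad y_m = a_m b_m y_{m-1}, \qquad p_m = f_m(p_{m-1})\]
and the boundary conditions
\[x_0 = z_{i_1}, \qquad y_n = z_{-i_n}, \qquad p_0 = p.\]
Thus the flags~$y_m$ are determined backwards from~$y_n$. Halfway through the $m$-th letter, the flags are
\[x'_m := b_m x_{m-1}, \qquad y'_m := b_m y_{m-1} = a_m^{-1} y_m.\]

We claim that for $1 \leq m \leq n$,
\begin{equation}
\label{eq:pingpong}
x'_m,\, x_m \in B_{i_m} \qquad \text{and} \qquad y'_m,\, y_{m-1} \in B_{-i_m}.
\end{equation}
\begin{itemize}
\item The first half follows by increasing induction. We have $x_{m-1} \in B_j$, where $j = i_1$ if $m = 1$ and $j = i_{m-1}$ otherwise. In both cases $j \neq -i_m$. So $b_m$ sends $x_{m-1}$ into~$B_{i_m}$, and $a_m$ maps $B_{i_m}$ into itself.
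\item The second half follows by decreasing induction. We have $y_m \in B_j$, where $j = -i_n$ if $m = n$ and $j = -i_{m+1}$ otherwise. In both cases $j \neq i_m$. So $a_m^{-1}$ sends $y_m$ into~$B_{-i_m}$, and $b_m^{-1}$ maps $B_{-i_m}$ into itself.
\end{itemize}
Together with the boundary conditions, this gives
\begin{equation}
\label{eq:ends}
(x_0, y_0) \in B_{i_1} \times B_{-i_1} \qquad \text{and} \qquad (x_n, y_n) \in B_{i_n} \times B_{-i_n}.
\end{equation}

In particular $(x_0, y_0)$ is transverse, and so are its images $(x_m, y_m)$. We may thus define the heights $h_m := \nu_{x_m, y_m}(p_m)$. Applying~\eqref{eq:equivariance} first to~$a_m$ and then to~$b_m$, we get
\[h_m = \nu_{x'_m, y'_m}(b_m p_{m-1} + u_m) = h_{m-1} + \nu_{x'_m, y'_m}(u_m).\]
The last term exceeds~$1$, by~\eqref{eq:pingpong} and the definition of~$T_{i_m}$. Summing over~$m$, then using \eqref{eq:ends} and~\eqref{eq:C}, we conclude that
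\[n \leq h_n - h_0 \leq C \|g(p)\| + C \|p\|. \qedhere\]
\end{proof}

\begin{corollary}
\label{proper}
Any elements $g_1 \in U_1, \ldots, g_k \in U_k$ freely generate a group that acts properly discontinuously on~$V$.
\end{corollary}

\begin{proof}
By Lemma~\ref{open_sets} we have $g_i^{-1} \in U_{-i}$. So Proposition~\ref{key} applies to every reduced word~$g$ of length $n \geq 1$ in the~$g_i^{\pm 1}$. Taking $p = 0$ gives $g(0) \neq 0$, so the $g_i$ are free generators. Now let $Q$ be a compact set, contained in the ball of radius~$R$ about~$0$. If $gQ$ meets~$Q$, the proposition gives $n \leq 2CR$, and there are only finitely many such words.
\end{proof}

\section{Construction of the group}
\label{sec:construction}

It remains to make the linear part Zariski-dense. As the generators may vary in open sets, it suffices to know that this property is generic. That is well known (see \cite[Theorem~4.1]{BGGT12} for a stronger statement), and we include a direct proof of what we need.

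\begin{lemma}
\label{density}
Suppose that the Lie algebra~$\mathfrak{g}$ is generated by $k$ elements $X_1, \ldots, X_k$. Then the $k$-tuples that generate a Zariski-dense subgroup of~$G$ are dense in the manifold~$G^k$.
\end{lemma}

\begin{proof}
Let $\Delta_n$ be the group generated by $\exp(X_1/n!), \ldots, \exp(X_k/n!)$. These groups increase with~$n$. The closure of their union~$\Delta$ is a Lie subgroup whose Lie algebra contains every~$X_i$. Since $G$ is connected, $\Delta$ is dense in~$G$.

Fix $d \geq 1$. Let $E_d$ be the space of restrictions to~$G$ of polynomials of degree at most~$d$ on~$\End(V)$, and let $e_1, \ldots, e_r$ be a basis of~$E_d$. These functions remain linearly independent on~$\Delta$, so there are $\delta_1, \ldots, \delta_r \in \Delta$ with $\det(e_s(\delta_t)) \neq 0$. The $\delta_t$ all lie in a single~$\Delta_n$; write each of them as a word~$\omega_t$ in the $k$ generators of~$\Delta_n$. Then
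\[D_d(\gamma_1, \ldots, \gamma_k) := \det \Big( e_s \big( \omega_t(\gamma_1, \ldots, \gamma_k) \big) \Big)_{1 \leq s, t \leq r}\]
is a real-analytic function on the connected manifold~$G^k$, and is not identically zero. So it is nonzero on an open dense set.

By Baire's theorem, the tuples at which no~$D_d$ vanishes are dense. For such a tuple, an element of any~$E_d$ that vanishes on the group $\langle \gamma_1, \ldots, \gamma_k \rangle$ must be zero, since the matrix above is invertible. This group is therefore Zariski-dense.
\end{proof}

\begin{proof}[Proof of Main Theorem]
The hypothesis of Lemma~\ref{density} obviously holds for $k \geq \dim \mathfrak{g}$, which is already enough for the statements of \cite{Smi18, Smi22}. It holds for all $k \geq 2$ by Kuranishi's theorem~\cite{Kur51} that every real semisimple Lie algebra is generated by two elements.

By Lemma~\ref{open_sets}, the set $\ell(U_1) \times \cdots \times \ell(U_k)$ is open and nonempty in~$G^k$. By Lemma~\ref{density}, we can therefore choose $g_1 \in U_1, \ldots, g_k \in U_k$ whose linear parts generate a Zariski-dense subgroup of~$G$. By Corollary~\ref{proper}, the group $\Gamma := \langle g_1, \ldots, g_k \rangle$ is free of rank~$k$ and acts properly discontinuously on~$V$.
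\end{proof}

\end{document}
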